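\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\sk}{\sqrt\kappa}\newcommand{\un}{\underline n}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}

\title{\bf Sharp size threshold and convergence rate in the high-capillarity limit of a non-conservative compressible two-fluid model}
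\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generic compressible two-fluid model with capillary pressure $f$ in $\R^d$, $d\ge2$, as the capillarity coefficient $\kappa$ tends to infinity. For data bounded in the critical Besov norm and $-s_-^2/\alpha^-<f'(1)<0$, Shou, Wu, Yao and Zhang proved global existence and convergence to incompressible Navier--Stokes flows. We obtain three further results. First, the critical norm $M$ of the data may be as large as a small multiple of $\kappa^{1/4}$, and the error is $O(\kappa^{-1/4}M)$ in every dimension, including $d=2$. Second, a matching lower bound holds around every nonzero global limit flow, so both the rate and the threshold $\kappa^{1/4}$ are optimal. Third, the lower bound on $f'(1)$ is not necessary. The limit holds, for $M$ up to a small multiple of $\kappa^{1/8}$, whenever the pressure matrix has two distinct positive eigenvalues, and uniform bounds fail if it has an eigenvalue outside $[0,\infty)$. The proof rests on bilinear estimates, derived from local conservation of energy, that tolerate the quasilinear part of the Korteweg tensor.
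\end{abstract}

\section{Introduction}
\subsection{Background}
Two compressible fluids sharing a region, each with its own velocity and internal capillarity, can be described by the system
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_tR^\pm+\dv(R^\pm u^\pm)=0,\\
&\partial_t(R^\pm u^\pm)+\dv(R^\pm u^\pm\otimes u^\pm)+\alpha^\pm\nabla P^\pm(\rho^\pm)\\
&\qquad=\dv(2R^\pm\mathbb Du^\pm)+\kappa R^\pm\nabla\big(m(R^\pm)\Delta R^\pm+\tfrac12m'(R^\pm)|\nabla R^\pm|^2\big),\\
&P^+(\rho^+)-P^-(\rho^-)=f(R^-),\qquad R^\pm=\alpha^\pm\rho^\pm,\qquad\alpha^++\alpha^-=1 .
\end{aligned}\right.
\end{equation}
Here $\alpha^\pm,\rho^\pm,u^\pm$ are the volume fractions, densities and velocities, and $\mathbb Du$ is the symmetric part of $\nabla u$. We work in $\R^d$, $d\ge2$, near a constant state with $R^\pm=1$, $u^\pm=0$ and $0<\alpha^\pm<1$. The laws $P^\pm,f,m$ are smooth there, $m(1)=1$, and $s_\pm^2=(P^\pm)'>0$. The viscosities and normalizations are those of \cite{SWYZ}.

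For $f\equiv0$, Bresch--Desjardins--Ghidaglia--Grenier \cite{BDGG} constructed weak solutions and Cui--Wang--Yao--Zhu \cite{CWYZ} obtained decay of small strong solutions. Evje--Wang--Wen \cite{EWW} treated small solutions without capillarity when $f'(1)$ is slightly larger than $-s_-^2/\alpha^-$. Wu--Yao--Zhang \cite{WYZ} showed instability for $f'(1)>0$. See \cite{HLWZ,WWZ} for recent stability results.

As $\kappa\to\infty$, each phase is expected to obey
\begin{equation}\label{NS}
\partial_tv^\pm+v^\pm\cdot\nabla v^\pm-\Delta v^\pm+\nabla\pi^\pm=0,\qquad\dv v^\pm=0,\qquad v^\pm|_{t=0}=v_0^\pm .
\end{equation}
Song \cite{Song} proved this for a single Korteweg fluid. A related low Mach number limit is studied by Fujii--Li \cite{FL}, and large one-fluid solutions for specially related viscosity and capillarity laws are constructed in \cite{HMZ}. The closest work to ours is that of Shou--Wu--Yao--Zhang \cite[Theorem 1.3]{SWYZ}. They justify the limit for \eqref{model} under the condition
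\begin{equation}\label{S}
-s_-^2/\alpha^-<f'(1)<0,
\end{equation}
for data whose critical norm $M$ is bounded independently of $\kappa$. Their rate is $\kappa^{-1/4}$ for $d\ge3$ and $\kappa^{-\delta}$, $\delta<\frac14$, for $d=2$, and their constants contain the factor $\exp(CM^2)$.

This leaves three questions, which we address here: how large the data may be, what the true rate is, and whether \eqref{S} is needed.

\subsection{Reformulation}
Near the equilibrium, $\rho^\pm$ are smooth functions of $R=(R^+,R^-)$. The pressure force is $R^\pm\nabla h^\pm(R)$, where $h^\pm=\int^{\rho^\pm}(P^\pm)'(\tau)\,d\tau/\tau$ is normalized to vanish at $R=(1,1)$. Differentiating the last line of \eqref{model}, as in \cite{SWYZ}, gives
\[
B:=Dh(1,1)=\begin{pmatrix}\beta_1&\beta_2\\ \beta_3&\beta_4\end{pmatrix}
=\mathcal C^2\begin{pmatrix}\frac{\rho^-}{\rho^+}&1+\frac{\alpha^-f'(1)}{s_-^2}\\[3pt]1&\frac{\rho^+}{\rho^-}-\frac{\alpha^+f'(1)}{s_+^2}\end{pmatrix},
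\qquad\mathcal C^2=\frac{s_+^2s_-^2}{\alpha^-\rho^+s_+^2+\alpha^+\rho^-s_-^2},
\]
with all quantities evaluated at equilibrium. Since $\det B=-\mathcal C^2f'(1)/\rho^+$, the matrix $B$ has two distinct positive eigenvalues $r_\pm$ if and only if
\begin{equation}\label{H}
f'(1)<0\quad\text{and}\quad\mathfrak D:=(\beta_1-\beta_4)^2+4\beta_2\beta_3>0 .
\end{equation}
Condition \eqref{S} means that $f'(1)<0$ and $\beta_2>0$, so it implies \eqref{H}.

Following \cite{Song,SWYZ}, set $\eta^\pm=\int_1^{R^\pm}\sqrt{m(\tau)/\tau}\,d\tau$; their unknown is $\sk\,\eta^\pm$. We write $\eta=(\eta^+,\eta^-)$ and $u=(u^+,u^-)$, and take products phase by phase. Then \eqref{model} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\eta+\dv u=-u\cdot\nabla\eta-\psi(\eta)\dv u,\\
&\partial_tu-\Delta u-\nabla\dv u+B\nabla\eta-\kappa\nabla\Delta\eta\\
&\qquad=-u\cdot\nabla u+2\mathbb Du\,\nabla\log R+\nabla\big(\kappa\psi(\eta)\Delta\eta+\tfrac\kappa2|\nabla\eta|^2-g(\eta)\big),
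\end{aligned}\right.
\end{equation}
where $g(\eta)=h-B\eta=O(|\eta|^2)$ and
\[
\psi(\eta)=\sqrt{Rm(R)}-1=c_*\eta+O(\eta^2),\qquad c_*=\tfrac12(1+m'(1)).
\]

\subsection{Main results}
Let $\cP$ be the Leray projector and $\cQ=\mathrm{Id}-\cP$. Put $s=\frac d2-1$, abbreviate $B^\sigma=\dot B^\sigma_{2,1}$ with norm $\|\cdot\|_\sigma$, and define
\[
X=C_b(\R_+;B^s)\cap L^1(\R_+;B^{s+2}),\qquad M=\|(\eta_0,\sk\nabla\eta_0,u_0)\|_s .
\]
This is the initial norm used in \cite{SWYZ}. We begin with the plane, where every divergence-free $v_0\in B^0$ generates a solution $v\in X$ of \eqref{NS} (see \cite{DM}).

\begin{theorem}\label{T1}
Let $d=2$ and assume \eqref{S}. Fix $v_0\in B^0$ and consider data with $\cP u_0=v_0$ and $M=o(\kappa^{1/4})$. For large $\kappa$, system \eqref{sys} has a unique global solution with $(\eta,\nabla\eta,u)\in X$, and $\|\cP u-v\|_X\le C\kappa^{-1/4}M\to0$.
\end{theorem}

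This is a special case of the next theorem. Set
\[
\theta=\tfrac14\quad\text{if \eqref{S} holds or }m'(1)=-1,\qquad\theta=\tfrac18\quad\text{otherwise}.
\]

\begin{theorem}\label{T2}
Let $d\ge2$, assume \eqref{H}, and let $v\in X$ solve \eqref{NS}. There are constants $c_0,C_0,\kappa_0>0$, depending only on $d$, the constitutive laws and $\|v\|_X$, with the following property. If
\[
\kappa\ge\kappa_0,\qquad M\le c_0\kappa^\theta,\qquad\|\cP u_0-v_0\|_s\le c_0,
\]
then \eqref{sys} has a unique global solution with $(\eta,\nabla\eta,u)\in X$, and
\begin{align}
\|(\eta,\sk\nabla\eta,u)\|_X&\le C_0M,\label{R1}\\
\|\cP u-v\|_X&\le C_0\big(\|\cP u_0-v_0\|_s+\kappa^{-1/4}M\big),\label{R2}\\
\|(\eta,\sk\nabla\eta,\cQ u)\|_{L^\infty_x(\R^d;L^2_t(\R_+))}&\le C_0\kappa^{-1/4}M.\label{R3}
\end{align}
Moreover, for $2<p<\infty$ with $(d-2)p\le2d$,
\begin{equation}\label{R4}
\|(\eta,\sk\nabla\eta,\cQ u)\|_{L^2(\R_+;\dot B^{d/p}_{p,1})}\le C_p\,\kappa^{-\frac14(\frac d2-\frac dp)}M(1+M).
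\end{equation}
\end{theorem}

Estimate \eqref{R2} cannot be improved around any nonzero flow.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T2}, let $v_0\neq0$. There are $c_1,\kappa_1>0$ such that, for all $\kappa\ge\kappa_1$ and $1\le N\le c_1\kappa^\theta$, there are data with $\eta_0=0$, $\cP u_0=v_0$ and $\|\cQ u_0\|_s\le N$ whose global solution satisfies
\[
\sup_{0\le t\le1}\|\cP u(t)-v(t)\|_s\ge c_1\kappa^{-1/4}N .
\]
In particular, under \eqref{S}, convergence fails for some data of size $O(\kappa^{1/4})$.
\end{theorem}

Finally, \eqref{H} is necessary up to the cases of equality.

\begin{theorem}\label{T4}
Suppose that $f'(1)>0$ or $\mathfrak D<0$, and fix $\kappa\ge1$. There are no constants $c_0,C_0>0$ such that all data with $\cP u_0=0$ and $M\le c_0$ generate global solutions satisfying \eqref{R1}.
\end{theorem}

\begin{remark}
For bounded $M$ and under \eqref{S}, Theorem \ref{T2} contains \cite[Theorem 1.3]{SWYZ} and adds the endpoint rate $\kappa^{-1/4}$ for $d=2$. The case $f'(1)>0$ of Theorem \ref{T4} is the instability mechanism of \cite{WYZ}.
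\end{remark}

\begin{remark}
$\mathfrak D$ is a quadratic polynomial in $f'(1)$ with positive leading coefficient. Thus \eqref{H} removes from the half-line $f'(1)<0$ at most one compact interval. That interval can be nonempty, for instance if $\rho^+=\rho^-$ and $s_-<s_+$.
\end{remark}

\begin{remark}
We do not prove that the exponent $\frac18$ is optimal where it occurs, and we do not treat the borderline cases $f'(1)=0$ and $\mathfrak D=0$. Theorem \ref{T3} concerns convergence; it does not exclude global existence beyond $\kappa^{1/4}$.
\end{remark}

\subsection{Strategies}
The main obstacle is the quasilinear term $\kappa\nabla(\psi(\eta)\Delta\eta)$. It has size $M^2$ in $L^1_tB^s$, and dispersion does not make it small. In \cite{Song,SWYZ} it cancels in the energy estimate but is a forcing term in the Strichartz estimate. The dispersive norm is then bounded only by $\kappa^{-1/4}M^2$, which is not small for $M\sim\kappa^{1/4}$.

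We keep this term in the principal part and use Strichartz estimates only for frequencies $|\xi|\lesssim\kappa^{-1/2}$. At higher frequencies we use a simpler fact: the energy of a wave with frequency near $\xi$ travels with velocity close to $2\sk\,\xi$. The quasilinear term changes this velocity by a relative amount $O(\|\eta\|_{L^\infty})$. Among three interacting waves, two always have different velocities, and the product of those two gains $\kappa^{-1/4}$ in $L^2_{t,x}$. The incompressible part acts as a wave at rest.

The bilinear estimate we use is a form of the interaction identity of Planchon--Vega \cite{PV} and of Zhou's div-curl lemma (see \cite{TZ}). Applying such estimates to frequency-localized densities of quasilinear flows, with a supremum over translations, is due to Ifrim--Tataru \cite{IT}. We take the diagonalization of $B$ from \cite{SWYZ}. Our low-frequency change of unknown is modelled on \cite{GNT}.

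For the lower bound, we use an acoustic wave of frequency $\kappa^{-1/4}$. On unit scales it is a uniform drift of size $\kappa^{-1/4}N$, and it displaces the limit flow by that amount.

\subsection{Notations and outline}
We use the Littlewood--Paley operators $\dot\Delta_j$ and $\dot S_j=\chi(2^{-j}D)$ of \cite{BCD}. Thus $\dot\Delta_j$ localizes to $\frac342^j\le|\xi|\le\frac832^j$, and $\chi$ is supported in $|\xi|\le\frac43$ and equals $1$ for $|\xi|\le\frac34$. We write $w_j=\dot\Delta_jw$ and $\Lambda=|D|$. The space $X_T$ is $X$ restricted to $[0,T]$, and $\tn\zeta=\|(\zeta,\sk\nabla\zeta)\|_{X_T}$. Implicit constants do not depend on $\kappa$, $T$ or $M$.

The symbol $L(w,w')$ stands for any expression $\int w(x+y)w'(x+y')\,d\mu(y,y')$, applied to components, where $\mu$ is a time-independent measure of mass $O(1)$. A multiplier $p$ with $|\nabla^Np|\lesssim A2^{-jN}$ for $|\xi|\sim2^j$ acts on these frequencies by convolution with a measure of mass $O(A)$. Such multipliers can therefore be absorbed into $L$.

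Section \ref{sec2} proves Theorem \ref{T2}, and Section \ref{sec3} proves Theorems \ref{T3} and \ref{T4}. Appendix \ref{appA} contains the product laws and the local theory. Appendix \ref{appB} contains the Strichartz and bilinear estimates.

\section{Proof of Theorem \ref{T2}}\label{sec2}
\subsection{Uniform a priori estimates}
Let $(\eta,u)$ be a solution with $(\eta,\nabla\eta,u)\in X_T$ and
\begin{equation}\label{small}
\|\eta\|_{L^\infty_TB^{s+1}}\le\eps_1 .
\end{equation}
We fix, in this order, a small $\eps_0$, a large $K$, a small $\eps_1$ and a large $\kappa_0$. Put
\[
U=\cP u,\qquad q=\cQ u,\qquad\varphi=\Lambda^{-1}\dv u,\qquad a=R-1=\eta+\tilde a(\eta),
\]
so that $q=-\Lambda^{-1}\nabla\varphi$ and $\tilde a=O(\eta^2)$.

\paragraph{The acoustic unknown.}
Let $\Pi_\pm$ be the spectral projectors of $B$, and set
\[
\omega_\pm=|\xi|\big(r_\pm+(\kappa-1)|\xi|^2\big)^{1/2},\qquad H=\omega_+\Pi_++\omega_-\Pi_-,\qquad\Gamma=\Lambda^{-1}H,\qquad\lambda_j=1+\sk\,2^j .
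\]
Thus $\Gamma^2=B+(\kappa-1)\Lambda^2$. For $|\xi|\sim2^j$ and $N\ge0$, direct differentiation gives
\begin{equation}\label{symb}
\begin{gathered}
|\nabla^N\omega_\pm|\lesssim\lambda_j2^{j(1-N)},\qquad|\nabla\omega_\pm|\sim\lambda_j,\qquad|\nabla^N(\omega_+-\omega_-)|\lesssim\kappa^{-1/2}2^{-jN},\\
|\nabla\omega_\pm-2\sk\,\xi|+2^{jN}|\nabla^N(\Gamma-\sk|\xi|)|\lesssim1+\kappa^{-1/2}2^j .
\end{gathered}
\end{equation}

At low frequencies we replace $\eta$ by the conserved variable $a$. With $S=\chi(\sk D)$, define
\[
\varrho=Sa+(1-S)\eta=\eta+S\tilde a(\eta),\qquad z=\varphi-\Lambda\varrho+i\Gamma\varrho .
\]
By \eqref{sys}, $\partial_t\varrho+\Lambda\varphi=F$ and $\partial_t\varphi+2\Lambda^2\varphi-\Lambda(B+\kappa\Lambda^2)\varrho=G$, where
\begin{align*}
F&=-S\dv(au)-(1-S)(u\cdot\nabla\eta+\psi\dv u),\\
G&=\Lambda^{-1}\dv(-u\cdot\nabla u+2\mathbb Du\nabla\log R)-\Lambda\big(\kappa\psi\Delta\eta+\tfrac\kappa2|\nabla\eta|^2-g+(B+\kappa\Lambda^2)S\tilde a\big).
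\end{align*}
Consequently
\begin{align}
\partial_tz+\Lambda^2z+iHz&=\cG:=G+(i\Gamma-\Lambda)F,\label{zeq}\\
\partial_tU-\Delta U+\cP(U\cdot\nabla U)&=\cF:=\cP(-U\cdot\nabla q-q\cdot\nabla U+2\mathbb Du\nabla\log R).\label{Ueq}
\end{align}
Since $\varrho=\Gamma^{-1}\operatorname{Im}z$ and $\varphi=\operatorname{Re}z+\Lambda\varrho$, the blocks $\lambda_k\varrho_k$, $\varphi_k$ and $q_k$ are convolutions of $z_k,\bar z_k$ with measures of mass $O(1)$.

The laws \eqref{prod}--\eqref{comp} give
\begin{equation}\label{bil}
\begin{aligned}
\|(1+\sk\Lambda)(u\cdot\nabla\zeta,\ \zeta\dv u)\|_{L^1_TB^s}&\lesssim\tn\zeta\,\|u\|_{X_T},\\
\|(\zeta\zeta',\ \kappa\nabla\zeta\cdot\nabla\zeta',\ \kappa\zeta\Delta\zeta')\|_{L^1_TB^{s+1}}&\lesssim\tn\zeta\,\tn{\zeta'},\\
\|\mathbb Du\nabla\log R\|_{L^1_TB^s}+\|\Lambda F\|_{L^1_TB^s}&\lesssim\kappa^{-1/2}\tn\eta\,\|u\|_{X_T},
\end{aligned}
\end{equation}
as well as
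\begin{equation}\label{close}
\tn{(\eta-\varrho,\ a-\varrho,\ \psi-c_*\varrho)}\lesssim\|\eta\|_{L^\infty_TB^{s+1}}\tn\eta\lesssim\kappa^{-1/2}\tn\eta^2 .
\end{equation}
In particular $\|z\|_{X_T}\sim\|(\eta,\sk\nabla\eta,q)\|_{X_T}$ and $\|z(0)\|_s\lesssim M$. We also have the crude bound
\begin{equation}\label{crude}
\|\cG\|_{L^1_TB^s}+\|\cG\|_{L^2_T\dot B^{s-1}_{2,\infty}}\lesssim\|(\eta,\sk\nabla\eta,u)\|_{X_T}^2 .
\end{equation}
The first part follows from \eqref{bil}. For the second, apply the last law in \eqref{prod} to $u\cdot\nabla u$ and $\mathbb Du\nabla\log R$. Then note that $au$, $\sk(u\cdot\nabla\eta+\psi\dv u)$ and the last bracket in $G$ obey quadratic bounds in $L^2_TB^s$.

\paragraph{Frequency pieces.}
Let $j_0$ be the largest integer with $2^{j_0}\le K\kappa^{-1/2}$. Under \eqref{S}, put $j_1=j_0$ and give $\mathbb C^2$ the norm $(\beta_3|z^+|^2+\beta_2|z^-|^2)^{1/2}$. Then $B$, $H$ and all real diagonal matrices are self-adjoint. If \eqref{S} fails, keep the Euclidean norm and let $j_1$ be the largest integer with $2^{j_1}\le K\kappa^{-1/4}$.

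Using dilates of one finite partition of unity, split the symbol of $\dot\Delta_j$ into smooth pieces $p_\nu$. Each is supported in a ball $B(\xi_\nu,\eps_02^j)$ with $\frac342^j\le|\xi_\nu|\le\frac832^j$. We call $j$ the level of $\nu$, and define the following.
\begin{itemize}
\item For $j\le j_1$, the index $\nu$ also carries a sign. We put $P_\nu=p_\nu(D)\Pi_\pm$, $H_\nu=\omega_\pm$, $\gamma_\nu=\nabla\omega_\pm(\xi_\nu)$ and $b_j=0$.
\item For $j>j_1$, we put $P_\nu=p_\nu(D)$, $\gamma_\nu=\nabla\omega_+(\xi_\nu)$ and $b_j=c_*\sk\operatorname{diag}(\dot S_{j-10}\varrho)$. We take $H_\nu=H$ under \eqref{S} and $H_\nu=\omega_+$ otherwise.
\end{itemize}
In all cases $H_\nu$ and $b_j$ are self-adjoint, and $z_\nu=P_\nu z$ solves
\begin{equation}\label{piece}
\partial_tz_\nu+\Lambda^2z_\nu+i(H_\nu+E_\nu)z_\nu-i\dv(b_j\nabla z_\nu)=\cG_\nu:=P_\nu\cG-i\dv(b_j\nabla z_\nu).
\end{equation}
Here $E_\nu=0$ unless \eqref{S} fails and $j>j_1$. In that case $E_\nu=(\omega_--\omega_+)\Pi_-$ has norm at most $C\kappa^{-1/2}\le4^j/16$, because $K$ is large.

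\begin{definition}\label{wave}
Let $J$ be a compact interval, and let $w\in C(J;L^2)$ have bounded spectrum. We call $w$ a \emph{$(\gamma,\sigma)$-wave of size at most $A$} if $\sup_J\|w\|_{L^2}\le A$ and
\[
\partial_t|w|^2+\dv(\gamma|w|^2+\Xi)=\mathfrak e,\qquad\|\mathfrak e\|_{L^1(J\times\R^d)}\le A^2,\qquad|\Xi|\le\sigma\,\mathfrak m*|w|^2,
\]
for some probability measure $\mathfrak m$ on $\R^d$. A \emph{$\nu$-wave} is a $(\gamma_\nu,|\gamma_\nu|/100)$-wave with spectrum in $B(\xi_\nu,2\eps_02^j)$. We set
\[
\|h\|_{N_\nu(J)}=\sup\Big\{\int_J\!\int|w|\,|h|\,dx\,dt:\ w\text{ is a $\nu$-wave on $J$ of size at most }1\Big\}.
\]
\end{definition}

Waves remain waves under translation in $x$ and restriction in $t$. The seminorm $N_\nu(J)$ is subadditive in $J$ and is dominated by $L^1(J;L^2)$.

Let $\cJ_j$ be the family of intervals $[n4^{-j},(n+1)4^{-j}]\cap[0,T]$, $n\ge0$, of positive length. For $\nu$ of level $j$ and $J\in\cJ_j$, put
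\[
A_\nu(J)=\|z_\nu(\min J)\|_{L^2}+\|\cG_\nu\|_{N_\nu(J)}.
\]
Summing over $j\in\mathbb Z$, $\nu$ of level $j$ and $J\in\cJ_j$, we define
\[
\cZ_T=\sum2^{js}A_\nu(J),\qquad\cN_T=\sum2^{js}\|\cG_\nu\|_{N_\nu(J)} .
\]
For the incompressible part we use
\[
\cV_T=\|U\|_{X_T}+\|\partial_tU\|_{L^1_TB^s},\qquad\cW_T=\|U-v\|_{X_T}.
\]

\begin{proposition}\label{prop}
Under \eqref{small},
\begin{gather}
\|(\eta,\sk\nabla\eta,q)\|_{X_T}\lesssim\cZ_T\lesssim M+\cN_T,\label{P1}\\
\cN_T\lesssim\cV_T^2+\kappa^{-\theta}\cZ_T^2+\kappa^{-1/4}\cZ_T\cV_T+\kappa^{-1/2}\cZ_T(1+\cZ_T)(\cZ_T+\cV_T),\label{P2}\\
\|\cF\|_{L^1_TB^s}\lesssim\kappa^{-1/4}\cZ_T\cV_T+\kappa^{-1/2}\cZ_T(\cZ_T+\cV_T).\label{P3}
\end{gather}
If also $\cW_T\le1$, then, with constants depending on $\|v\|_X$,
\begin{equation}\label{P4}
\cV_T\lesssim\|U(0)\|_s+\|\cF\|_{L^1_TB^s},\qquad\cW_T\lesssim\|U(0)-v_0\|_s+\|\cF\|_{L^1_TB^s}.
\end{equation}
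\end{proposition}

The proof occupies the next four subsections.

\subsection{Dissipative estimates for the acoustic part}
Put $(r,p)=(4,4)$ if $d=2$, and $(r,p)=(2,\frac{2d}{d-2})$ if $d\ge3$.

\begin{lemma}\label{L1}
For $\nu$ of level $j$ and $J\in\cJ_j$, $z_\nu$ is a $\nu$-wave on $J$ of size $O(A_\nu(J))$. Estimate \eqref{P1} holds. If $j\le j_0$, then
\begin{equation}\label{lowS}
\|z_\nu\|_{L^r(J;L^p)}\lesssim\kappa^{-\frac1{2r}}A_\nu(J).
\end{equation}
\end{lemma}

\begin{proof}
Write $x_J=\|z_\nu(\min J)\|_{L^2}$, $n_J=\|\cG_\nu\|_{N_\nu(J)}$ and $Y=\int_J\int|z_\nu||\cG_\nu|<\infty$. By self-adjointness, \eqref{piece} gives
\begin{equation}\label{en}
\frac d{dt}\|z_\nu\|_{L^2}^2+4^j\|z_\nu\|_{L^2}^2\le2\int|z_\nu||\cG_\nu|\,dx .
\end{equation}
Hence $\sup_J\|z_\nu\|_{L^2}^2\le x_J^2+2Y$. Apply Lemma \ref{flux} with $h=\cG_\nu-\Lambda^2z_\nu-iE_\nu z_\nu$. Since $|J|\le4^{-j}$, it shows that $z_\nu$ is a $\nu$-wave of size at most $C(x_J^2+Y)^{1/2}$.

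We may therefore use $z_\nu$ as a test wave, which yields $Y\le Cn_J(x_J^2+Y)^{1/2}$. Thus $Y\lesssim x_Jn_J+n_J^2$, and the first claim follows. If $J'$ is the interval following $J$, then \eqref{en} gives
\[
x_{J'}^2\le e^{-1}x_J^2+2Y\le(e^{-1/2}x_J+Cn_J)^2 .
\]
So $\sum_Jx_J\lesssim\|z_\nu(0)\|_{L^2}+\sum_Jn_J$, and $\cZ_T\lesssim M+\cN_T$. Also $\sum_J\sup_J\|z_\nu\|_{L^2}$ dominates both $\|z_\nu\|_{L^\infty_TL^2}$ and $4^j\|z_\nu\|_{L^1_TL^2}$. This proves \eqref{P1}.

For \eqref{lowS} we argue by duality. Let $\|h\|_{L^{r'}(J;L^{p'})}\le1$. Let $\widetilde P$ be a smooth real multiplier equal to $1$ on $B(\xi_\nu,\eps_02^j)$ and supported in the doubled ball. Solve
\[
\partial_tw+iH_\nu w=\widetilde Ph,\qquad w(\max J)=0 .
\]
By \eqref{Str}, $\|w\|_{L^\infty L^2}\lesssim\kappa^{-1/(2r)}$ and $\|w\|_{L^rL^p}\lesssim\kappa^{-1/r}$. Hence $\iint|w||\widetilde Ph|\lesssim\kappa^{-1/r}$, and by Lemma \ref{flux} $w$ is a $\nu$-wave of size $O(\kappa^{-1/(2r)})$. Since $b_j=E_\nu=0$,
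\[
\int_J\langle z_\nu,h\rangle\,dt=-\langle z_\nu,w\rangle(\min J)-\int_J\langle\cG_\nu-\Lambda^2z_\nu,w\rangle\,dt=O\big(\kappa^{-\frac1{2r}}A_\nu(J)\big).\qedhere
\]
\end{proof}

\subsection{Dispersive estimates for interactions}
Let $Z_k$ denote any $z_{\nu'}$ or $\bar z_{\nu'}$ with $\nu'$ of level $k$. For an interval $J$ contained in $J'\in\cJ_k$, put
\[
A_k(J)=\sum_{\nu'\text{ of level }k}A_{\nu'}(J'),\qquad V_k(J)=\sup_{J'}\|U_k\|_{L^2}+\|\partial_tU_k\|_{L^1(J';L^2)}.
\]
Then $U_k$ is a $(0,0)$-wave of size $O(V_k(J))$. Define
\[
\mathfrak a_k=2^{ks}\sum_{J\in\cJ_k}A_k(J),\qquad\mathfrak v_k=2^{ks}\sum_{J\in\cJ_k}V_k(J).
\]
We have $\sum_k\mathfrak a_k=\cZ_T$ and $\sum_k\mathfrak v_k\lesssim\cV_T$. For the latter, bound $\sup_J\|U_k\|_{L^2}$ by the average over the preceding interval (or by the initial value), plus the integral of $\|\partial_tU_k\|_{L^2}$.

\begin{lemma}\label{L2}
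Let $\nu$ have level $j$. Put $n=\max(j,k,l)$ and $\un=\min(j,k,l)$, and let $J\in\cJ_n$. Then
\begin{align}
\|P_\nu L(Z_k,Z_l)\|_{N_\nu(J)}&\lesssim\kappa^{-1/4}2^{-n}\,2^{\un s}2^{(\un-n)/2}A_k(J)A_l(J)&&\text{if }n>j_0,\label{I1}\\
\|P_\nu L(Z_k,Z_l)\|_{N_\nu(J)}&\lesssim\kappa^{-1/4}2^{-n}\,2^{\min(k,l)s}A_k(J)A_l(J)&&\text{if }n\le j_0,\label{I2}\\
\|\dot\Delta_jL(U_k,Z_l)\|_{L^1(J;L^2)}&\lesssim\kappa^{-1/4}2^{-n}\,2^{\un s}2^{(\un-l)/2}V_k(J)A_l(J).\label{I3}
\end{align}
If $j>j_0$, $k\le j-11$ and $|l-j|\le2$, then the right side of \eqref{I1} also bounds $\|L(Z_k,Z_l)\|_{L^1(J;L^2)}$.
\end{lemma}

\begin{proof}
We use $|J|^{1/2}\le2^{-n}$ and $\frac{d-1}2=s+\frac12$ throughout.

For \eqref{I1}, we must bound $\int_J\int|w_1||w_2||w_3|$, where the $w_i$ are translates of the test wave and of the two pieces. Label them so that $w_1$ has level $\un$. Let $\xi_i,\gamma_i$ be their centres and velocities, and let $N=\max|\xi_i|\sim2^n$. Unless $P_\nu L(Z_k,Z_l)=0$, there are signs such that
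\begin{equation}\label{res}
|\xi_1\pm\xi_2\pm\xi_3|\le3\eps_02^n\le N/2 .
\end{equation}
Since $\sk N\ge\frac34K$, \eqref{symb} gives $|\gamma_i-2\sk\,\xi_i|\le\sk N/40$ for large $K$ and $\kappa_0$.

Suppose that $|\gamma_1-\gamma_i|\le\sk N/5$ for both $i=2$ and $i=3$. Then $|\xi_1-\xi_i|\le N/8$, so $|\xi_1|\ge\frac78N$. The left side of \eqref{res} is then at least $\frac58N$, a contradiction. Hence, say, $|\gamma_1-\gamma_2|>\sk N/5$. As $|\gamma_i|\le3\sk N$, Lemma \ref{trans} applies. It bounds $\|\,|w_1||w_2|\,\|_{L^2_{t,x}}$ by $C(\sk\,2^n)^{-1/2}2^{\un(d-1)/2}$ times the two sizes. Placing $w_3$ in $L^2(J\times\R^d)$ proves \eqref{I1}.

In the last assertion of the lemma, the two pieces themselves satisfy $|\gamma-\gamma'|\ge\sk|\xi'|$, where $\xi'$ is the centre of the piece of level $l$. So Lemma \ref{trans} applies to them directly.

For \eqref{I2}, let $k\le l$. By \eqref{lowS},
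\[
\|L(Z_k,Z_l)\|_{L^2(J\times\R^d)}\lesssim\kappa^{-1/4}2^{ks}A_k(J)A_l(J).
\]
Indeed, for $d=2$ put both factors in $L^4_{t,x}$. For $d\ge3$ put $Z_l$ in $L^\infty_tL^2$, and use $\|Z_k\|_{L^2_tL^\infty}\lesssim2^{ks}\|Z_k\|_{L^2_tL^p}$.

For \eqref{I3}, apply Lemma \ref{trans} to $U_k$ and the piece of level $l$. Their relative velocity is $\gtrsim\lambda_l\ge\sk\,2^l$.
\end{proof}

We now sum these bounds. In a nonzero interaction $n\le\max(k,l)+C$, and therefore
\[
\sum_{J\in\cJ_n}A_k(J)A_l(J)\lesssim2^{-(k+l)s}\mathfrak a_k\mathfrak a_l,\qquad j+\un\le j+\min(k,l)\le k+l+C .
\]
Recall that $s\ge0$. A term $2^jP_\nu L(Z_k,Z_l)$ thus contributes to $\cN_T$ at most
\begin{equation}\label{sum1}
C\kappa^{-1/4}2^{j-n}\mathfrak a_k\mathfrak a_l,\qquad\text{with the extra factor }2^{(\un-n)/2}\text{ if }n>j_0 .
\end{equation}
Summing over $j\le\max(k,l)+C$, and then over $k,l$, gives $C\kappa^{-1/4}\cZ_T^2$.

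Likewise, a term $2^n\dot\Delta_jL(U_k,Z_l)$ contributes at most $C\kappa^{-1/4}2^{(\un-l)/2}\mathfrak v_k\mathfrak a_l$ to the $L^1_TB^s$ norm. For fixed $k,l$, either only $O(1)$ values of $j$ occur, or $|k-l|\le C$ and $\un\le j\le l+C$. In both cases the sum over $j$ is bounded, so the total is
\begin{equation}\label{sum2}
C\kappa^{-1/4}\cV_T\cZ_T .
\end{equation}

\subsection{Estimates for the nonlinear terms}
We prove \eqref{P2}. Let $g_2$ and $a_2$ be the quadratic Taylor polynomials of $g$ and $\tilde a$. Write $u=U+q$ and use $q\cdot\nabla q=\frac12\nabla|q|^2$. Then
\[
\cG=-\Lambda^{-1}\dv(U\cdot\nabla U)+\cG^1+\cG^2+\cG^3+\cG^4,
\]
where
\begin{align*}
\cG^1&=-\Lambda^{-1}\dv(U\cdot\nabla q+q\cdot\nabla U)-i\Gamma(U\cdot\nabla\varrho),\\
\cG^2&=\Lambda\big(\tfrac12|q|^2-\tfrac\kappa2|\nabla\varrho|^2+g_2(\varrho)-(B+\kappa\Lambda^2)Sa_2(\varrho)\big)-i\Gamma S\dv(\varrho q)-i\Gamma(1-S)(q\cdot\nabla\varrho),\\
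\cG^3&=c_*\kappa\Lambda(\varrho\Lambda^2\varrho)-ic_*\Gamma(1-S)(\varrho\Lambda\varphi).
\end{align*}
The remainder $\cG^4$ consists of the viscous term, $-\Lambda F$, and terms that are at least cubic. By \eqref{bil}, \eqref{close} and \eqref{P1},
\[
\|\cG^4\|_{L^1_TB^s}\lesssim\kappa^{-1/2}\cZ_T(1+\cZ_T)(\cZ_T+\cV_T),\qquad\|U\cdot\nabla U\|_{L^1_TB^s}\lesssim\cV_T^2 .
\]
In the other terms, we decompose the two factors into levels $k$ and $l$. Note that $\lambda_j\lesssim1$ on the support of $S$, and $\lambda_j\lesssim\sk\,2^j$ on that of $1-S$.

\emph{The terms $\cG^1$ and $\cG^2$.} Since $\lambda_j2^l/\lambda_l\le2^{\max(j,l)}$, the block $\dot\Delta_j\cG^1$ is a sum of terms $2^n\dot\Delta_jL(U_k,Z_l)$. It is covered by \eqref{sum2}. Since $\sk\,2^l\le\lambda_l$, the function $P_\nu\cG^2$ is a sum of terms $2^jP_\nu L(Z_k,Z_l)$. It is covered by \eqref{sum1}.

\emph{The term $\cG^3$.} This term vanishes, along with $b_j$, if $m'(1)=-1$. In general, let $k$ be the level of the undifferentiated factor $\varrho$. Then $P_\nu\cG^3$ is a sum of terms
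\[
2^j\,\frac{\sk\,2^l}{\lambda_k}\,P_\nu L(Z_k,Z_l).
\]
If $k\ge j-10$, then $l\le k+C$. The fraction is bounded and \eqref{sum1} applies. It remains to consider $k\le j-11$, which forces $|l-j|\le2$.

Suppose first that $j\le j_1$. If $n\le j_0$, the fraction is again bounded. If $n>j_0$, use the extra factor in \eqref{sum1} and $\lambda_k\ge(\sk\,2^k)^{1/2}$:
\[
\frac{\sk\,2^l}{\lambda_k}\,2^{(k-n)/2}\lesssim(\sk\,2^{j_1})^{1/2}\lesssim\begin{cases}1&\text{under \eqref{S}},\\ \kappa^{1/8}&\text{otherwise}.\end{cases}
\]
These terms therefore contribute $O(\kappa^{-\theta}\cZ_T^2)$. This is the only source of the exponent $\frac18$.

Suppose now that $j>j_1$, so that $P_\nu S=0$. Put $\Gamma_1=\Gamma-\sk\Lambda$ and $\underline\varrho=\dot S_{j-10}\varrho$. We have the identity
\[
\sk\Lambda^2\varrho-i\Lambda\varphi=-i\Lambda z-(i\Lambda^2+\Lambda\Gamma_1)\varrho .
\]
Hence the terms with $k\le j-11$, together with the correction in \eqref{piece}, add up to
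\begin{equation}\label{para}
-i\big[P_\nu\Lambda(b_j\Lambda z)+\dv(b_j\nabla z_\nu)\big]-P_\nu\Lambda\big(b_j(i\Lambda^2+\Lambda\Gamma_1)\varrho\big)-ic_*P_\nu\Gamma_1(\underline\varrho\Lambda\varphi).
\end{equation}
Let $\xi'$ be the frequency of $b_j$ and $\xi$ that of $z$. The square bracket has the bilinear symbol
\[
p_\nu(\xi+\xi')\,|\xi+\xi'|\,|\xi|-(\xi+\xi')\cdot\xi\;p_\nu(\xi),
\]
which vanishes at $\xi'=0$. By Taylor's formula, the bracket is a sum of terms $2^jL(\nabla b_j,Z_l)$. It is therefore a sum of terms $2^jL(Z_k,Z_l)$ with $k\le j-11$ and $|l-j|\le2$. By the last assertion of Lemma \ref{L2}, these obey \eqref{sum1}.

By \eqref{symb}, the other two terms in \eqref{para} have the form $(2^j+4^j)P_\nu L(\underline\varrho,Z_l)$ with $|l-j|\le2$. The part with $2^j$ obeys \eqref{sum1}. The part with $4^j$ contributes at most
\[
C\|\varrho\|_{L^\infty_TL^\infty}\sum_l2^{l(s+2)}\|Z_l\|_{L^1_TL^2}\lesssim\kappa^{-1/2}\cZ_T^2 .
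\]
This completes the proof of \eqref{P2}.

\subsection{Estimates for the incompressible error}
The first two terms of $\cF$ obey \eqref{sum2}, and the third is estimated in \eqref{bil}. This gives \eqref{P3}.

Both $w=U$ and $w=U-v$ solve
\[
\partial_tw-\Delta w+\cP(U\cdot\nabla w+w\cdot\nabla v')=\cF,
\]
with $v'=0$ and $v'=v$ respectively. By \eqref{prod} and interpolation,
\[
\|U\cdot\nabla w+w\cdot\nabla v'\|_s\le\eps\|w\|_{s+2}+C_\eps\|(U,v)\|_{s+1}^2\|w\|_s .
\]
If $\cW_T\le1$, then $(U,v)$ is bounded in $L^2_TB^{s+1}$ in terms of $\|v\|_X$. Maximal regularity for the heat equation and Gr\"onwall's lemma give
\[
\|w\|_{X_T}\lesssim\|w(0)\|_s+\|\cF\|_{L^1_TB^s}.
\]
Finally, $\partial_tU$ is read off from \eqref{Ueq}. This proves \eqref{P4}, and with it Proposition \ref{prop}.

\subsection{Proof of Theorem \ref{T2}}
\subsubsection*{Existence and uniqueness}
Since $\|\eta_0\|_{s+1}\lesssim\kappa^{-1/2}M\lesssim c_0$, Lemma \ref{local} provides a local solution. If $M=0$, the solution is zero and \eqref{R2} follows from \eqref{P4}. So let $M>0$. Assume that on $[0,T]$
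\begin{equation}\label{boot}
\cN_T\le C_1M,\qquad\cW_T\le1,\qquad\|\eta\|_{L^\infty_TB^{s+1}}\le\eps_1 .
\end{equation}
By \eqref{P1}, $\eps:=\kappa^{-\theta}\cZ_T\lesssim(1+C_1)c_0$. This is as small as we wish if $c_0$ is chosen after $C_1$. The implicit constants below do not depend on $C_1$.

From \eqref{P3} we get $\|\cF\|_{L^1_TB^s}\lesssim\eps\cV_T+\eps\kappa^{-1/4}\cZ_T$. Then \eqref{P4} yields
\[
\cV_T\lesssim1,\qquad\cV_T\lesssim M+\eps\cZ_T,\qquad\|\cF\|_{L^1_TB^s}\lesssim\kappa^{-1/4}\cZ_T .
\]
In particular $\cV_T^2\lesssim M+\eps\cZ_T$. So \eqref{P2} and \eqref{P1} give $\cN_T\lesssim M+\eps(M+\cN_T)$, and hence $\cN_T\le C_2M$. Choose $C_1=2C_2$. Then
\begin{equation}\label{final}
\cZ_T+\cV_T\lesssim M,\qquad\cW_T\lesssim\|\cP u_0-v_0\|_s+\kappa^{-1/4}M,\qquad\|\eta\|_{L^\infty_TB^{s+1}}\lesssim\kappa^{-1/2}M .
\end{equation}
For small $c_0$, all three bounds in \eqref{boot} are improved by a factor $2$.

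The last two quantities in \eqref{boot} are continuous in $T$. For the first, set $\cN_0=0$. Subadditivity gives, for $T<T'$,
\[
\cN_{T'}\le\cN_T+\sum_\nu2^{js}\|\cG_\nu\|_{L^1(T,T';L^2)}.
\]
For fixed $\kappa$, the series converges by \eqref{crude} and the boundedness of $b_j$. Thus $\cN_T$ has no upward jumps, from the left or from the right. The continuity argument applies, and \eqref{final} holds on the whole interval of existence.

If that interval were bounded, \eqref{sys} would show that $\partial_t(\eta,\nabla\eta,u)$ is integrable on it with values in $B^s$. The solution would have a limit at the endpoint, and Lemma \ref{local} would extend it. So the solution is global and satisfies \eqref{R1} and \eqref{R2}. Uniqueness follows by applying Lemma \ref{local} at the last time up to which two solutions agree.

\subsubsection*{Convergence of the acoustic part}
By \eqref{close}, $\tn{\eta-\varrho}\lesssim\kappa^{-1/4}M$. Since $X\subset L^2B^{s+1}$, it suffices to prove \eqref{R3} and \eqref{R4} with $\varrho$ in place of $\eta$. For this it is enough to estimate the blocks of $z$.

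By Lemma \ref{L1} and \eqref{point},
\[
\|z_\nu\|_{L^\infty_xL^2_t(J)}\lesssim\kappa^{-1/4}2^{js}A_\nu(J).
\]
Summation gives \eqref{R3}.

For $p$ as in \eqref{R4}, define $r\ge2$ by $\frac2r=\frac d2-\frac dp$. Apply \eqref{Str} to $\Pi_\pm z_j$ on $J\in\cJ_j$, and then H\"older's inequality in time:
\[
2^{jd/p}\|z_j\|_{L^2(J;L^p)}\lesssim\kappa^{-\frac1{2r}}2^{js}\Big(\sup_J\|z_j\|_{L^2}+\|\dot\Delta_j\cG\|_{L^1(J;L^2)}\Big).
\]
Summing and using \eqref{crude} gives \eqref{R4}.\qed

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{sec3}
\subsection{Optimality of the rate and of the threshold}
We may assume that $v_0^+\ne0$. Fix a real Schwartz function $\Phi$ with spectrum in an annulus and $\nabla\Phi(0)\ne0$. Put $\mu=\kappa^{-1/4}$ and $\delta=\mu N$, and take
\[
\eta_0=0,\qquad u_0^+=v_0^++\delta\,(\nabla\Phi)(\mu x),\qquad u_0^-=v_0^- .
\]
By scaling, $\|\cQ u_0\|_s\le N$ after a normalization of $\Phi$ that is independent of $\kappa$. Also $M\lesssim N$, because $N\ge1$. If Theorem \ref{T3} were false, there would be a sequence along which
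\begin{equation}\label{contra}
\kappa\to\infty,\qquad\kappa^{-\theta}N\to0,\qquad\sup_{[0,1]}\|U-v\|_s=o(\delta).
\end{equation}
Theorem \ref{T2} applies along this sequence, and $\delta\to0$.

\paragraph{Step 1. The drift.}
Let $e(t)=(\cos(t\Delta)\nabla\Phi)(0)$. We claim that, for every vector field $\phi\in L^1_x(\R^d;L^2_t(0,1))$,
\begin{equation}\label{drift}
\delta^{-1}\int_0^1\!\!\int q^+\cdot\phi\,dx\,dt\longrightarrow\int_0^1\!\!\int e(t)\cdot\phi\,dx\,dt .
\end{equation}
By \eqref{R3}, it suffices to take $\phi\in C_c^\infty((0,1)\times\R^d)$.

Let $z^{\rm lin}=e^{-t(\Lambda^2+iH)}z(0)$, and let $q^{\rm lin}$ be obtained from $z^{\rm lin}$ as $q$ is from $z$. For $\xi'$ in a fixed annulus, $H(\mu\xi')\to|\xi'|^2\mathrm{Id}$ uniformly. Moreover $\mu\to0$ and $\Lambda\Gamma^{-1}=O(\kappa^{-1/2})$. Since $z(0)=\varphi(0)$ is real, Fourier inversion shows that $\delta^{-1}q^{\rm lin,+}(t,x)\to e(t)$ locally uniformly.

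Let $S'=\chi(D/(\ell\mu))$, with $\ell$ so large that $S'z^{\rm lin}=z^{\rm lin}$. Duhamel's formula, Bernstein's inequality and \eqref{crude} give
\[
\|S'q-q^{\rm lin}\|_{L^\infty([0,1]\times\R^d)}\lesssim\sum_{2^j\lesssim\ell\mu}4^j\,\|\cG\|_{L^2\dot B^{s-1}_{2,\infty}}\lesssim\ell^2\delta^2 .
\]
For the high frequencies we use the mass equation, in the form $q=-\partial_t\nabla\Delta^{-1}a-\cQ(au)$. Since $\|a\|_{L^\infty B^{s+1}}\lesssim\mu^2M$, we have
\[
\|(1-S')\nabla\Delta^{-1}a\|_{L^\infty_{t,x}}\lesssim\delta/\ell,\qquad\|\cQ(au)\|_{L^2B^{s+1}}\lesssim\delta^2 .
\]
Integrating by parts in time, we get $|\iint(1-S')q^+\cdot\phi|\le C_\phi(\delta/\ell+\delta^2)$. Passing to the limit along the sequence, and then letting $\ell\to\infty$, proves \eqref{drift}.

\paragraph{Step 2. The contradiction.}
We now drop the superscript $+$. Let $\Omega(U)_{ik}=\partial_kU_i-\partial_iU_k$. Since $q$ is a gradient,
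\[
U\cdot\nabla q+q\cdot\nabla U=\Omega(U)q+\nabla(U\cdot q).
\]
Test the equation for $w=U-v$ against a divergence-free field $\zeta\in C_c^\infty((0,1)\times\R^d)$, and recall that $B^s\subset L^d$. The terms are estimated as follows.
\begin{itemize}
\item The terms $\partial_tw-\Delta w+U\cdot\nabla w+w\cdot\nabla v$, written in divergence form, contribute $o(\delta)$ by \eqref{contra}.
\item The term $\mathbb Du\nabla\log R$ contributes $O(\delta^2)$ by \eqref{bil}.
\item The term $\Omega(w)q$ contributes at most $C_\zeta\|q\|_{L^\infty_xL^2_t}\|\nabla w\|_{L^2_tL^d}=O(\delta^2)$ by \eqref{R2} and \eqref{R3}.
\end{itemize}
Hence $\iint\Omega(v)q\cdot\zeta=o(\delta)$. Apply \eqref{drift} with $\phi=\Omega(v)^{\top}\zeta$, and use $\Omega(v)e=e\cdot\nabla v-\nabla(e\cdot v)$. We obtain
\[
\iint(e(t)\cdot\nabla v)\cdot\zeta\,dx\,dt=0 .
\]
So $e(t)\cdot\nabla v(t)$ is both curl-free and divergence-free. Being a derivative of an $L^d$ field, it vanishes. Letting $t\to0$ gives $\nabla\Phi(0)\cdot\nabla v_0=0$. An $L^d$ field that is constant in one direction is zero, which contradicts $v_0\ne0$.\qed

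\subsection{Necessity of the spectral condition}
Under the hypothesis of Theorem \ref{T4}, $B$ has an eigenvalue $r\notin[0,\infty)$. At frequency $\xi$, the linearization of \eqref{sys} in the variables $(\eta,\varphi)$ has the eigenvalues
\[
-|\xi|^2\pm i|\xi|\big(r+(\kappa-1)|\xi|^2\big)^{1/2}.
\]
One of them has positive real part on some small annulus. The linear semigroup is thus unbounded on $L^2$ functions with spectrum in that annulus. By the uniform boundedness principle, some real datum of this kind has an unbounded linear solution.

Multiply this datum by $\eps$, take $\cP u_0=0$, and suppose that \eqref{R1} holds. The right sides of \eqref{sys} are then $O(\eps^2)$ in $L^1(\R_+;B^s)$. On the annulus, the system is an ordinary differential equation with bounded coefficients. So the localized solution, divided by $\eps$, converges to the linear solution on bounded time intervals as $\eps\to0$. By \eqref{R1} the linear solution is bounded, a contradiction.\qed

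\appendix
\section{Technical lemmas in Besov spaces}\label{appA}
We use the following facts from \cite[Chapter 2]{BCD}. One has $B^s\subset L^d$, $B^{s+1}\subset L^\infty$ and $X_T\subset L^2_TB^{s+1}$. The product laws are
\begin{equation}\label{prod}
\begin{gathered}
\|ww'\|_\sigma\lesssim\|w\|_{s+1}\|w'\|_\sigma\quad(\sigma=s,\ s+1),\\
\|ww'\|_\sigma\lesssim\|w\|_{L^\infty}\|w'\|_\sigma+\|w'\|_{L^\infty}\|w\|_\sigma\quad(\sigma>0),\qquad
\|ww'\|_{\dot B^{s-1}_{2,\infty}}\lesssim\|w\|_s\|w'\|_s .
\end{gathered}
\end{equation}
If $\Psi$ is smooth and vanishes to order $n\ge1$ at $0$, and $\|\eta\|_{s+1}$ is small, then
\begin{equation}\label{comp}
\|\Psi(\eta)\|_\sigma\lesssim\|\eta\|_{s+1}^{n-1}\|\eta\|_\sigma\qquad(s\le\sigma\le s+3).
\end{equation}
Finally, we have the commutator estimate
\[
\sum_j2^{j(s+1)}\|[\dot\Delta_j,A]w\|_{L^2}\lesssim\|\nabla A\|_{s+1}\|w\|_s .
\]

The point of the next lemma is that its smallness condition does not depend on $\kappa$.

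\begin{lemma}\label{local}
Let $\kappa\ge1$, $(\eta_0,\nabla\eta_0,u_0)\in B^s$ and $\|\eta_0\|_{s+1}\le\eps_1$. For some $T>0$, system \eqref{sys} has a unique solution with $(\eta,\nabla\eta,u)\in X_T$.
\end{lemma}

\begin{proof}
Let $A=1+\dot S_N\psi(\eta_0)$, which takes values in $[\frac12,\frac32]$. In each phase, consider
\[
\partial_t\eta+A\dv u=F',\qquad\partial_tu-\Delta u-\nabla\dv u-\kappa\nabla(A\Delta\eta)=G' .
\]
Put
\[
\mathcal E_j=\kappa\|\nabla\eta_j\|_{L^2}^2+\|u_j\|_{L^2}^2+\tfrac15\int u_j\cdot\nabla\eta_j\,dx .
\]
In $\frac d{dt}\mathcal E_j$, the two terms $2\kappa\int A\dv u_j\,\Delta\eta_j$ cancel. Apart from sources and commutators, what remains is
\[
-2\|\nabla u_j\|_{L^2}^2-2\|\dv u_j\|_{L^2}^2+\tfrac15\int\big(A|\dv u_j|^2-2\dv u_j\,\Delta\eta_j-\kappa A|\Delta\eta_j|^2\big)\le-c4^j\mathcal E_j .
\]
After summation, the commutators contribute at most $C_{\kappa,N}T^{1/2}\|(\nabla\eta,u)\|_{X_T}$. We estimate $\eta$ itself from the first equation. For $T\le T(\kappa,N)$ we obtain
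\[
\|(\eta,\nabla\eta,u)\|_{X_T}\le C_\kappa\big(\|(\eta_0,\nabla\eta_0,u_0)\|_s+\|(F',\nabla F',G')\|_{L^1_TB^s}\big),
\]
with $C_\kappa$ independent of $N$. The same bound holds with $1+\tau(A-1)$, $0\le\tau\le1$, in place of $A$. So the linear problem is solvable by the method of continuity.

When \eqref{sys} is written in this form, $(F',G')$ contains three kinds of terms:
\begin{itemize}
\item terms with the coefficient $\psi(\eta)-\dot S_N\psi(\eta_0)$;
\item products controlled by the $L^2_TB^{s+1}$ norms of $\eta$, $\nabla\eta$ and $u$;
\item the pressure term $\nabla h$, whose $L^1_TB^s$ norm carries a factor $T$.
\end{itemize}
Consider the ball of radius $\epsilon$ in $X_T$ about the solution with $F'=G'=0$. By \eqref{prod} and \eqref{comp}, the Lipschitz constant of $(F',\nabla F',G')$ on this ball is at most
\[
C_\kappa\big(\|(1-\dot S_N)\psi(\eta_0)\|_{s+1}+\epsilon\big)+o(1)\qquad\text{as }T\to0,
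\]
and its norm at the centre is $o(1)$. Choose $N$ large and $\epsilon$ small, and then $T$ small. The contraction principle gives a solution. Any other solution lies in the same ball on a shorter time interval, which yields uniqueness.
\end{proof}

\section{Strichartz and bilinear estimates}\label{appB}
Let $d\ge2$, $2\le p<\infty$, $r\ge2$ and $\frac2r+\frac dp=\frac d2$. Gustafson--Nakanishi--Tsai \cite[Theorem 2.1]{GNT} prove that the group with symbol $|\xi|\sqrt{2+|\xi|^2}$ satisfies the homogeneous and retarded Strichartz estimates of the Schr\"odinger group, in the spaces $L^r_t\dot B^0_{p,2}$, for all such pairs. A parabolic dilation, followed by the change of time $t\mapsto\sqrt{\kappa-1}\,t$, reduces $\omega_\pm$ to this symbol. Hence, if $\partial_tw+i\omega_\pm(D)w=h_1+h_2$ on $J$, all spectra lie in one dyadic annulus, and $t_0\in J$, then
\begin{equation}\label{Str}
\|w\|_{L^\infty L^2}+\kappa^{\frac1{2r}}\|w\|_{L^rL^p}\lesssim\|w(t_0)\|_{L^2}+\|h_1\|_{L^1L^2}+\kappa^{-\frac1{2r}}\|h_2\|_{L^{r'}L^{p'}} .
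\end{equation}

The next lemma identifies the velocity of the energy.

\begin{lemma}\label{flux}
Let $\nu$ have level $j$, and let $w$ have spectrum in $B(\xi_\nu,2\eps_02^j)$. Suppose that
\[
\partial_tw+iH_\nu w-i\dv(b\nabla w)=h,
\]
where $b$ is real and diagonal with $\|b\|_{L^\infty_{t,x}}\lesssim\eps_1\sk$. Then, for some probability measure $\mathfrak m$,
\[
\partial_t|w|^2+\dv(\gamma_\nu|w|^2+\Xi)=2\operatorname{Re}\langle h,w\rangle,\qquad|\Xi|\le\tfrac1{100}|\gamma_\nu|\,\mathfrak m*|w|^2 .
\]
\end{lemma}

\begin{proof}
On the spectrum of $w$, write
\[
H_\nu(\xi)=H_\nu(\xi_\nu)+\gamma_\nu\cdot(\xi-\xi_\nu)+\widehat k(\xi),
\]
where $\widehat k$ is self-adjoint and smoothly cut off to $B(\xi_\nu,3\eps_02^j)$. By \eqref{symb} and Taylor's formula, $\||y|k\|_{L^1}\lesssim\eps_0\lambda_j$ when $H_\nu=\omega_\pm$. When $H_\nu=H=\omega_++(\omega_--\omega_+)\Pi_-$, we have $j>j_0$. The second summand then adds $O(\kappa^{-1/2}2^{-j})=O(K^{-2}\lambda_j)$. These implicit constants do not depend on $\eps_0$ or $K$.

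The affine part of $H_\nu$ produces the flux $\gamma_\nu|w|^2$. For the remainder, put $\Theta(x,y)=\langle k(y)w(x-y),w(x)\rangle$. Since $k(-y)=k(y)^*$,
\[
2\operatorname{Re}\langle-ik*w,w\rangle(x)=i\int\big(\Theta(x+y,y)-\Theta(x,y)\big)dy=\dv\iint_0^1iy\,\Theta(x+\tau y,y)\,d\tau\,dy .
\]
The last integral is bounded by $\||y|k\|_{L^1}$ times an average of translates of $|w|^2$.

Finally, self-adjointness of $b$ gives
\[
2\operatorname{Re}\langle i\dv(b\nabla w),w\rangle=\dv\,2\operatorname{Re}\langle ib\nabla w,w\rangle .
\]
Here $\nabla w$ is the convolution of $w$ with a measure of mass $O(2^j)$. So this flux is bounded by $C\eps_1\sk\,2^j$ times an average of translates of $|w|^2$.

Altogether $|\Xi|\le C(\eps_0+K^{-2}+\eps_1)\lambda_j\,\mathfrak m*|w|^2$. Since $\lambda_j\sim|\gamma_\nu|$, the lemma follows from the choice of $\eps_0$, $K$ and $\eps_1$.
\end{proof}

The last lemma is the interaction estimate of \cite{PV,IT,TZ}, in the form we need.

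\begin{lemma}\label{trans}
For $i=1,2$, let $w_i$ be a $(\gamma_i,\sigma_i)$-wave on $J$ of size at most $A_i$, with spectrum in $|\xi|\lesssim2^{k_i}$. Assume that $c:=|\gamma_1-\gamma_2|>0$ and $c\ge2(\sigma_1+\sigma_2)$. Then
\begin{align}
\|\,|w_1||w_2|\,\|_{L^2(J\times\R^d)}&\lesssim c^{-1/2}2^{\min(k_1,k_2)(d-1)/2}A_1A_2,\label{B1}\\
\|\dot\Delta_j(w_1\otimes w_2)\|_{L^2(J\times\R^d)}&\lesssim c^{-1/2}2^{j(d-1)/2}A_1A_2 .\label{B2}
\end{align}
If $\gamma_1\neq0$ and $|\gamma_1|\ge2\sigma_1$, then also
\begin{equation}\label{point}
\|w_1\|_{L^\infty_xL^2_t(J)}\lesssim|\gamma_1|^{-1/2}2^{k_1(d-1)/2}A_1 .
\end{equation}
\end{lemma}

\begin{proof}
Rotate so that $\gamma_1-\gamma_2$ points along the first axis, and write $x=(y,x')$. Let $\mathsf d_i(t,y)=\int|w_i|^2dx'$, and let $\mathsf j_i$ be the integral in $x'$ of the first component of the flux. Put
\[
Q=\sup_{y_0\in\R}\int_J\!\int\mathsf d_1(t,y+y_0)\,\mathsf d_2(t,y)\,dy\,dt .
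\]
This is finite, because $\mathsf d_1$ is bounded by Bernstein's inequality. For fixed $y_0$, the function
\[
I(t)=\iint_{y_1<y_2+y_0}\mathsf d_1(t,y_1)\,\mathsf d_2(t,y_2)\,dy_1dy_2
\]
takes values in $[0,A_1^2A_2^2]$. The two balance laws, tested against a mollified indicator function, give
\[
I'(t)=\int\big(\mathsf d_1(y+y_0)\,\mathsf j_2(y)-\mathsf j_1(y+y_0)\,\mathsf d_2(y)\big)dy+\mathsf r(t),\qquad\|\mathsf r\|_{L^1(J)}\le2A_1^2A_2^2 .
\]
The main parts of the fluxes contribute $-c\int\mathsf d_1(y+y_0)\mathsf d_2(y)\,dy$. After integration in time, the errors $\Xi_i$ contribute at most $(\sigma_1+\sigma_2)Q$. Taking the supremum over $y_0$ gives $cQ\le\frac c2Q+3A_1^2A_2^2$. Thus
\[
Q\le6c^{-1}A_1^2A_2^2 .
\]

Bernstein's inequality in $x'$ gives $|w_i|^2\lesssim2^{k_i(d-1)}\mathsf d_i$, and \eqref{B1} follows. Next, $\|w_1\otimes w_2\|_{L^2_{t,y}L^1_{x'}}\le Q^{1/2}$ by the Cauchy--Schwarz inequality. The kernel of $\dot\Delta_j$ has $L^1_yL^2_{x'}$ norm $O(2^{j(d-1)/2})$, so Young's inequality gives \eqref{B2}.

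For \eqref{point}, take $w_2$ independent of time and normalized in $L^2$. It is a $(0,0)$-wave of size $1$. By dilation, let $\mathsf d_2$ tend to a Dirac mass. The bound on $Q$ becomes $\sup_y\int_J\mathsf d_1\,dt\le6|\gamma_1|^{-1}A_1^2$. Bernstein's inequality in $x'$ completes the proof.
\end{proof}

\end{document}
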